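# General components of the Noether–Lefschetz locus on normal threefolds, from square matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bruzzo, Grassi and Lopez on components of maximal codimension of the Noether–Lefschetz locus of a $\mathbb Q$-factorial threefold with rational singularities. The component is parametrized by square matrices, and its codimension is read off from the even part of the Hilbert polynomial of the threefold. Density and the toric case follow by the same method.

## 1. Introduction

By the Noether–Lefschetz theorem, a very general surface of degree $d\ge4$ in $\mathbb P^3$ has Picard number one. The smooth surfaces with larger Picard number form countably many components, each of codimension at most the geometric genus. Components attaining this bound were constructed by degeneration in [CHM], and from determinantal curves in [CL]. Bruzzo, Grassi and Lopez [BGL] carried the second construction over to singular threefolds. In this paper we give a simpler proof of their theorem.

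We work over $\mathbb C$ and write $\rho(Y)$ for the rank of $\operatorname{Pic}(Y)$.

**Definition 1.1.** Let $L$ be a very ample line bundle on an irreducible normal projective threefold $X$ with rational singularities. The members of $|L|$ that are irreducible and normal with rational singularities form an open set $U(L)$. The **Noether–Lefschetz locus** is
$$\operatorname{NL}(L)=\{S\in U(L):\rho(S)>\rho(X)\}.$$
A **component** of $\operatorname{NL}(L)$ is a closed irreducible subvariety of $U(L)$ that has a dense open subset contained in $\operatorname{NL}(L)$, and is maximal with this property.

Components are thus identified with their closures; see Remark 5.1. The main result is [BGL, Thm. 1].

**Theorem 1.** *Let $H$ be a very ample line bundle on an irreducible normal $\mathbb Q$-factorial projective threefold $X$ with rational singularities, and let $d\ge2$. Assume:*

*(i) $H^i(\mathcal O_X)=0$ for $i>0$;*

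*(ii) $H^1(H)=0$;*

*(iii) $H^0(\omega_X(H))=0$;*

*(iv) $\omega_X(dH)$ is globally generated.*

*Then $\operatorname{NL}(dH)$ has a component $W$ with*
$$\operatorname{codim}_{U(dH)}W=h^0(\omega_X(dH)).$$

Green's argument then yields [BGL, Cor. 1].

**Corollary 1.** *Under the same hypotheses, $\operatorname{NL}(dH)$ is dense in $U(dH)$ for the Euclidean topology.*

Changing one row of the matrices gives the toric result [BGL, Thm. 2].

**Theorem 2.** *Let $H$ be a very ample line bundle on a projective simplicial Gorenstein toric threefold $X$, with $-K_X-2H$ nef. For each $m\ge0$, the locus $\operatorname{NL}(-K_X+mH)$ has a component of codimension $h^0(mH)$.*

We take $W$ to be the closure of the family of surfaces $\det A=0$, where $A$ is a $d\times d$ matrix of sections of $H$. Counting matrices modulo $GL_d\times GL_d$ gives
$$\dim W=d^2\,(h^0(H)-2)+1.$$
This number equals $\dim|dH|-h^0(\omega_X(dH))$, because the even part of a cubic polynomial is determined by its values at $0$ and $1$. To see that $W$ is a component, we show that the matrix deforms whenever its cokernel does.

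The same component is reached in [BGL] through the Hilbert scheme of a determinantal curve $C$. That route needs the smoothness and connectedness theorems for degeneracy loci, an induction on minors to keep $C$ away from $\operatorname{Sing}X$, and Kleppe's comparison theorem to prove $H^1(N_{C/X})=0$. An incidence correspondence then bounds the codimension from below, and Hodge theory on singular surfaces bounds it from above. None of these steps is needed here.

We keep from [BGL] the idea of applying the theorem of Ravindra and Srinivas [RS] to the blow-up of $X$ along $C$, which appears below as a linear section of $X\times\mathbb P^{d-1}$. Both proofs also extend a line bundle along a family of possibly singular surfaces and lift its sections. We justify the extension with Thom's isotopy lemma.

The correspondence between matrices and their cokernels is classical; see [Bea], and [FF] for its use in dimension counts. In projective space the parameter count goes back to Dickson and was shown to be exact by Reichstein and Vistoli [RV]. The treatments of Benoist [Ben] and of Leal, Lozano Huerta and Vite [LLV] use determinantal curves and their normal bundles in smooth threefolds. For smooth threefolds there are also Hodge-theoretic existence results, under monodromy and Torelli hypotheses or in large degree [BKU, Ma].

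## 2. Regularity and the Hilbert polynomial

A projective threefold $X$ with rational singularities is Cohen–Macaulay, so Serre duality holds on it. So does Kodaira vanishing: $H^i(-D)=0$ for $D$ an ample line bundle and $i<3$. The latter follows from Kawamata–Viehweg vanishing on a resolution; see [KM, Thms. 2.64 and 5.10].

**Lemma 2.1.** *Assume (i)–(iii). Then $H^i(mH)=0$ for $i>0$ and $m\ge-1$, and for $d\ge1$*
$$h^0(dH)-h^0(\omega_X(dH))=d^2\,(h^0(H)-2)+2.$$

*Proof.* By Kodaira vanishing, (iii) and duality, $-H$ has no cohomology. In particular $H^1(H)=H^2(\mathcal O_X)=H^3(-H)=0$, that is, $\mathcal O_X$ is $2$-regular. Mumford's theorem [La, Thm. 1.8.5] gives $H^i(mH)=0$ for $i>0$ and $m\ge2-i$. Together with (i), this proves the first claim.

The polynomial $\chi(mH)+\chi(-mH)$ is even in $m$ and has degree at most $3$. Its values at $0$ and $1$ are $2$ and $h^0(H)$, so it equals $m^2(h^0(H)-2)+2$. Finally, $\chi(dH)=h^0(dH)$ and $\chi(-dH)=-h^0(\omega_X(dH))$. $\square$

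**Example 2.2.** On $\mathbb P^3$ the identity reads $\binom{d+3}{3}-\binom{d-1}{3}=2d^2+2$.

## 3. Line bundles in families of surfaces

In this section $X$ and $L$ are as in Definition 1.1, and $H^i(\mathcal O_X)=0$ for $i>0$.

**Remark 3.1.** We use the following known results.

1. *Bertini's theorem* [FOV, §3.4]. On an irreducible normal projective variety of dimension at least $2$ with rational singularities, a general member of a very ample linear system is irreducible and normal with rational singularities.

2. *The Noether–Lefschetz theorem for class groups* [RS, Thm. 1]. Let $\xi$ be very ample on a normal projective threefold $Y$ with rational singularities, and let $\omega_Y\otimes\xi$ be globally generated. Then restriction $\operatorname{Cl}(Y)\to\operatorname{Cl}(S)$ is an isomorphism for very general $S\in|\xi|$.

3. *Thom's first isotopy lemma* [GM, Part I, Ch. 1]. Fix an algebraic Whitney stratification of $X$. Call $S\in|L|$ *transverse* if, for each stratum $\Sigma$, the scheme $S\cap\Sigma$ is empty or smooth of codimension one in $\Sigma$. The transverse members form a dense Zariski open set, over which the universal surface is a topological fibre bundle. For smooth $X$ this is Ehresmann's theorem.

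Let $B\subset U(L)$ be the dense open set of transverse surfaces. For $S\in B$, the sequence $0\to\mathcal O_X(-L)\to\mathcal O_X\to\mathcal O_S\to0$ gives
$$H^1(\mathcal O_S)=0,\qquad h^2(\mathcal O_S)=h^0(\omega_X(L)).$$
By the exponential sequence and GAGA, $\operatorname{Pic}(S)$ is the kernel of $H^2(S,\mathbb Z)\to H^2(\mathcal O_S)$. In particular it is countable.

Let $T\to B$ be a holomorphic map from a simply connected manifold, and let $f:\mathcal S\to T$ be the induced family. By Remark 3.1(3), the groups $H^2(S_t,\mathbb Z)$ are all identified with one finitely generated group $\Lambda$. By Grauert's theorem, $R^2f_*\mathcal O_{\mathcal S}$ is a vector bundle with fibres $H^2(\mathcal O_{S_t})$. Each $\lambda\in\Lambda$ defines a holomorphic section $e(\lambda)$ of this bundle, and
$$\operatorname{Pic}(S_t)=\{\lambda\in\Lambda: e(\lambda)(t)=0\}.\tag{1}$$
If $T$ is a disc $\Delta$, then $H^2(\mathcal S,\mathbb Z)=\Lambda$ and $H^2(\mathcal O_{\mathcal S})=H^0(R^2f_*\mathcal O_{\mathcal S})$. The exponential sequence of $\mathcal S$ then shows that
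$$\text{a line bundle on $S_0$ whose class lies in $\ker e$ extends to $\mathcal S$.}\tag{2}$$

**Proposition 3.2.** *Let $\Delta\to B$ be a holomorphic disc with $\rho(S_t)\ge\rho(S_0)$ for all $t$. Then every line bundle on $S_0$ extends to $\mathcal S$.*

*Proof.* There are countably many nonzero sections $e(\lambda)$, each with countably many zeros. Choose $t$ outside all these zeros. By (1),
$$\operatorname{Pic}(S_t)=\ker e\subset\operatorname{Pic}(S_0).$$
The quotient $\operatorname{Pic}(S_0)/\ker e$ has rank zero by hypothesis. It is torsion-free, since $e$ embeds it in a vector space. Hence it vanishes, and (2) applies. $\square$

## 4. Components of maximal codimension from matrices

We now assume the hypotheses of Theorem 1. Put $L=dH$ and $P=X\times\mathbb P^{d-1}$, and let $\xi=H\boxtimes\mathcal O(1)$, a very ample line bundle on $P$.

Let $\Omega$ be the set of $d\times d$ matrices $A$ with entries in $H^0(H)$ such that:

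- $\det A$ defines a surface $S_A\in B$;
- $A$ has rank at least $d-1$ at every point of $X$.

This set is Zariski open in the space of matrices, and stable under left and right multiplication by $G=GL_d\times GL_d$.

A matrix of rank everywhere at least $d-1$ is locally equivalent to $\operatorname{diag}(1,\dots,1,\det A)$. This has two consequences. First, projection to $X$ identifies the scheme
$$\{(x,v)\in P: A(x)v=0\}$$
with $S_A$. Thus $S_A$ is cut out in $P$ by the $d$ rows of $A$, viewed as sections of $\xi$. Second, there is an exact sequence
$$0\to\mathcal O_X(-H)^{\oplus d}\xrightarrow{\ A^{\mathsf T}\ }\mathcal O_X^{\oplus d}\to M_A\to0\tag{3}$$
in which $M_A$ is a line bundle on $S_A$. Its generating sections $v=(v_1,\dots,v_d)^{\mathsf T}$ satisfy $Av=0$.

We first compute the Picard number.

**Lemma 4.1.** *There is $A\in\Omega$ with $\rho(S_A)=\rho(X)+1$. For every $A\in\Omega$, the group $\operatorname{Pic}(P)=\operatorname{Pic}(X)\oplus\mathbb Z$ injects into $\operatorname{Pic}(S_A)$, so $S_A\in\operatorname{NL}(L)$.*

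*Proof.* Square matrices of corank at least $2$ have codimension $4$. As $H$ is globally generated, a general $A$ therefore has rank at least $d-1$ on all of $X$. Bertini's theorem, applied on $P$ and on $\Sigma\times\mathbb P^{d-1}$ for each stratum $\Sigma$, gives $S_A\in B$. So $\Omega\neq\emptyset$.

Fix a general choice $A'$ of the first $d-1$ rows. These rows cut out an irreducible normal threefold $Y\subset P$ with rational singularities. Let $C\subset X$ be the locus where $A'$ has rank $d-2$. The map $Y\to X$ is an isomorphism over $X\setminus C$, and its fibres over $C$ are lines. Moreover $C$ is the bijective image of
$$\{(x,w)\in X\times\mathbb P^{d-2}: wA'(x)=0\}.$$
This is an intersection of $d$ general very ample divisors, hence an irreducible curve. So $Y\to X$ has exactly one exceptional divisor, and $\mathbb Q$-factoriality gives
$$\operatorname{rk}\operatorname{Cl}(Y)\le\operatorname{rk}\operatorname{Cl}(X)+1=\rho(X)+1.$$
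On the other hand, $\operatorname{Pic}(P)\to\operatorname{Cl}(Y)$ is injective: restrict first to one of the lines, and then to $X\setminus C$.

By adjunction, $\omega_Y\otimes\xi$ is the pullback of $\omega_X(L)$, which is globally generated by (iv). The possible last rows cut out the complete linear system of $\xi$ on $Y$. This follows from the Koszul complex, since $H^k(P,\xi^{1-k})=0$ for $1\le k\le d-1$ by (i) and the Künneth formula. For a very general last row we therefore have $A\in\Omega$ and, by Remark 3.1(2),
$$\operatorname{Pic}(P)\subset\operatorname{Pic}(S_A)\subset\operatorname{Cl}(S_A)\simeq\operatorname{Cl}(Y).$$
Hence $\rho(S_A)=\rho(X)+1$.

Finally, the surfaces $S_A\subset P$ form a topological fibre bundle over the connected space $\Omega$. The kernel of $\operatorname{Pic}(P)\to\operatorname{Pic}(S_A)\subset H^2(S_A,\mathbb Z)$ is thus independent of $A$, so it is always zero. $\square$

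Let $W$ be the closure of $\{S_A:A\in\Omega\}$ in $U(L)$. It is irreducible, and we now compute its codimension.

**Lemma 4.2.** $\operatorname{codim}_{U(L)}W=h^0(\omega_X(L))$.

*Proof.* Since $H^0(-H)=H^1(-H)=0$, the surjection in (3) is the evaluation map $H^0(M_A)\otimes\mathcal O_X\to M_A$. Hence every isomorphism $M_{A_1}\simeq M_{A_2}$ lifts uniquely to an isomorphism of the sequences (3), that is, to an element of $G$ carrying $A_1$ to $A_2$.

It follows that the stabilizer of $A$ is $\operatorname{Aut}(M_A)=\mathbb C^*$, so every orbit in $\Omega$ has dimension $2d^2-1$. It also follows that the set of orbits lying over a given surface $S$ injects into the countable group $\operatorname{Pic}(S)$. Every nonempty fibre of $\Omega\to W$ thus has dimension $2d^2-1$. By Lemma 2.1,
$$\dim W=d^2h^0(H)-(2d^2-1)=\dim|L|-h^0(\omega_X(L)).\qquad\square$$

It remains to lift the matrix along a deformation of its cokernel.

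**Lemma 4.3.** *Let $A\in\Omega$, and let $\Delta\to B$ be a holomorphic disc with $S_0=S_A$. If $M_A$ extends to a line bundle $\mathcal M$ on $\mathcal S$, then $S_t\in W$ for all small $t$.*

*Proof.* By (3) and Lemma 2.1, neither $M_A$ nor $M_A(H)$ has higher cohomology. After shrinking $\Delta$, the sheaves $f_*\mathcal M$ and $f_*(\mathcal M(H))$ are therefore vector bundles with fibres $H^0(\mathcal M_t)$ and $H^0(\mathcal M_t(H))$.

Extend the $v_j$ to sections $v_j(t)$ of $\mathcal M$, and consider
$$H^0(H)^{\oplus d}\otimes\mathcal O_\Delta\to f_*(\mathcal M(H)),\qquad (a_j)\mapsto\sum_j a_jv_j(t).$$
This map is surjective at $t=0$, by (3) and $H^1(\mathcal O_X)=0$. Its kernel is thus a subbundle near $0$, whose fibre at $0$ contains the rows of $A$. Extending the rows gives matrices $A(t)$ with $A(0)=A$ and $A(t)v(t)=0$ on $S_t$.

For small $t$ we have $A(t)\in\Omega$ and $v(t)\ne0$. Hence $\det A(t)$ vanishes on the integral surface $S_t$. Both $S_t$ and $S_{A(t)}$ belong to $|L|$, so they coincide. $\square$

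## 5. Proof of main results

### 5.1. Proof of Theorem 1

By Remark 3.1(2) and $\mathbb Q$-factoriality, a very general $S\in|L|$ has $\rho(S)=\rho(X)$. By Lemmas 4.1 and 4.2, a dense open subset of $W$ lies in $\operatorname{NL}(L)$, and $W$ has the required codimension. We must show that $W$ is maximal.

Suppose that $V\supsetneq W$ is closed and irreducible, with a dense open subset $V^\circ\subset\operatorname{NL}(L)$. Choose $A\in\Omega$ with $\rho(S_A)=\rho(X)+1$, and join $S_A$ to a point of $V^\circ\setminus W$ by an irreducible curve in $V$. A small disc in the normalization of this curve gives $\Delta\to B$ with $S_0=S_A$ and $S_t\in V^\circ\setminus W$ for $t\neq0$.

Then $\rho(S_t)\ge\rho(X)+1=\rho(S_0)$, so $M_A$ extends to $\mathcal S$ by Proposition 3.2. Lemma 4.3 gives $S_t\in W$ for small $t$, a contradiction. $\square$

**Remark 5.1.** All of $W\cap B$ lies in $\operatorname{NL}(L)$. Indeed, any $S_0\in W\cap B$ is the centre of a disc whose other points come from $\Omega$, and the proof of Proposition 3.2 gives $\operatorname{Pic}(S_t)\subset\operatorname{Pic}(S_0)$ for some $t\neq0$. Outside $B$ the Picard number can drop. For example, a very general quartic symmetroid in $\mathbb P^3$ lies in $W$ and has ten nodes, while its minimal resolution has Picard number $11$. It therefore has $\rho=1$. This is why components must be understood up to closure.

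### 5.2. Proof of Corollary 1

We adapt Green's argument [CHM, §5]. Put $p=h^0(\omega_X(L))$, take for $T$ the universal cover of $B$, and extend $e$ linearly to $\Lambda_{\mathbb R}=\Lambda\otimes\mathbb R$.

For $S\in B$, the map $H^2(S,\mathbb R)\to H^2(\mathcal O_S)$ is surjective. Indeed, this holds on a resolution $\tilde S$ by Hodge theory, and $H^2(\mathcal O_{\tilde S})=H^2(\mathcal O_S)$. As the exceptional curves have negative definite intersection matrix, $H^2(\tilde S,\mathbb R)$ is spanned by the image of $H^2(S,\mathbb R)$ and their classes, and these classes map to zero. Hence
$$\mathcal K=\{(t,\lambda)\in T\times\Lambda_{\mathbb R}:e(\lambda)(t)=0\}$$
is a real-analytic vector bundle over $T$. Let $\Phi:\mathcal K\to\Lambda_{\mathbb R}$ be the projection.

Fix $A\in\Omega$. By Lemma 4.2 there is a small $p$-dimensional ball $D\subset B$ meeting $W$ only at its centre $S_A$. Lift it to $T$ and put $\lambda_0=c_1(M_A)$. The centre is an isolated zero of $e(\lambda_0):D\to\mathbb C^p$. Otherwise the zero set would contain a nonconstant disc through the centre, which by (2) and Lemma 4.3 would lie in $W$.

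An isolated zero of such a holomorphic map has positive local degree. So $e(\lambda)$ has a zero in $D$ for all $\lambda\in\Lambda_{\mathbb R}$ near $\lambda_0$, and the image of $\Phi$ has nonempty interior. By Sard's theorem $\Phi$ is a submersion somewhere, and by analyticity it is a submersion on a dense open set.

By Lemma 4.1, $\operatorname{Pic}(X)$ spans a proper subspace of $\Lambda_{\mathbb R}$, of dimension $\rho(X)$. The rational classes outside this subspace are dense, so their preimage under $\Phi$ is dense in $\mathcal K$. Its image in $B$ is dense, and lies in $\operatorname{NL}(L)$ by (1). Finally, $B$ is dense in $U(L)$. $\square$

### 5.3. Proof of Theorem 2

The variety $X$ is $\mathbb Q$-factorial with rational singularities, and its nef line bundles are globally generated [CLS]. Put $d=m+2$ and
$$H_1=\dots=H_{d-1}=H,\qquad H_d=-K_X-H,\qquad L=\sum_iH_i=-K_X+mH.$$
The $H_i$ are very ample, and $\omega_X(L)=\mathcal O_X(mH)$ is globally generated. Each of $\mathcal O_X$, $L$, $\pm H_i$ and $H_i-H_j$ is the sum of $K_X$ and an ample line bundle, so it has no higher cohomology.

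We run Section 4 with the entries of the $i$-th row in $H^0(H_i)$, using these vanishings in place of Lemma 2.1. The left term of (3) becomes $\mathcal E=\bigoplus_i\mathcal O_X(-H_i)$, and $G$ becomes $\operatorname{Aut}(\mathcal E)\times GL_d$. In Lemma 4.1 the last row is a section of $H_d\boxtimes\mathcal O(1)$, and the Koszul vanishing for $k=1$ is $H^1(H_d-H)=0$. In Lemma 4.3 the $i$-th row is lifted using $\mathcal M(H_i)$.

The only other change is the count in Lemma 4.2, where the fibres have dimension $\dim G-1$. Since $\chi$ is a polynomial of degree at most $3$ on $\operatorname{Pic}(X)$, the function $q(D)=\chi(D)+\chi(-D)-2$ is a quadratic form. We have
$$\dim\Omega=2d^2+d\sum_iq(H_i),\qquad \dim G=2d^2+\sum_{i<j}q(H_i-H_j).$$
Every quadratic form satisfies $d\sum_iq(H_i)-\sum_{i<j}q(H_i-H_j)=q\big(\sum_iH_i\big)$. Therefore
$$\dim W=q(L)+1=\dim|L|-h^0(mH),$$
and $W$ is a component by the argument of §5.1. $\square$
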